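\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Two minimal immersions with prescribed data]
{Two Minimal Immersions with Prescribed Data in Hyperbolic Three-Manifolds: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sigma$ be a conformal structure on a closed surface of genus $g\ge 2$, and let $\alpha\ne0$ be a
holomorphic quadratic differential. Huang and Lucia proved that the data $(\sigma,t\alpha)$ are realized by
at least two minimal immersions in hyperbolic three-manifolds when $0<t<\tau_0$, where $\tau_0$ is
Uhlenbeck's constant, and by none when $t$ is large. We give a short proof, based on the convexity of the
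nonlinearity in the Gauss equation and on one direct minimization. It uses neither Uhlenbeck's solution
curve, nor the Palais-Smale condition, nor the mountain pass theorem. We also recover the asymptotic
alternative as $t\to0$, with explicit bounds.
\end{abstract}

\maketitle

\section{Introduction}

A closed minimal surface in a hyperbolic three-manifold carries a conformal structure and a holomorphic
quadratic differential. Uhlenbeck \cite{Uhl83} began the study of the inverse problem: which such data
occur, and in how many ways? Huang and Lucia \cite{HL12} showed that the same data can occur more than
once. The purpose of this paper is to give a simpler proof of their theorem.

We fix a closed, connected, oriented surface $S$ of genus $g\ge2$, a conformal structure $\sigma$ with
hyperbolic metric $g_\sigma|dz|^2$, and a holomorphic quadratic differential $\alpha\not\equiv0$. The
Laplacian $\Delta$, gradients and integrals refer to the hyperbolic metric. We write
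\[
  K=\frac{|\alpha|^2}{g_\sigma^2},\qquad m=\max_S\sqrt K .
\]
The function $K$ is smooth, and positive outside a finite set.

\begin{Def}
A minimal immersion of $S$ in a hyperbolic three-manifold, not necessarily complete, has data
$(\sigma,t\alpha)$ if its induced metric lies in the class $\sigma$ and its second fundamental form is
$\mathrm{Re}(t\alpha)$.
\end{Def}

The metric $e^{2u}g_\sigma|dz|^2$ is induced by such an immersion exactly when $u\in C^\infty(S)$ solves
the Gauss equation
\begin{equation}\label{t-ge}
  \Delta u+1-e^{2u}-t^2Ke^{-2u}=0 .
\end{equation}
A solution is called \emph{stable}, \emph{strictly stable} or \emph{unstable} according as the first
eigenvalue of the linearized operator $-\Delta+2(e^{2u}-t^2Ke^{-2u})$ is nonnegative, positive or negative.
The following result is quoted for comparison only.

\vskip 0.1in
\noindent
{\bf Theorem} \cite{Uhl83}. {\it There are a constant $\tau_0=\tau_0(\sigma,\alpha)>0$ and a curve of
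solutions $u(t)$ of \eqref{t-ge}, $0\le t\le\tau_0$, with $u(0)=0$. These solutions are strictly stable for
$t<\tau_0$, and the first eigenvalue vanishes at $t=\tau_0$.}
\vskip 0.1in

Theorem 1.2 of \cite{HL12} provides two solutions for every $t\in(0,\tau_0)$ and excludes solutions for
large $t$. (The assumption $\alpha\not\equiv0$ is implicit there, since otherwise $u=0$ is the only solution for
every $t$.) We work instead with
\[
  \tau=\tau(\sigma,\alpha):=\sup\{t\ge0:\ \text{\eqref{t-ge} has a solution}\}.
\]
As $\tau\ge\tau_0$ by definition, the following statement contains theirs.

\begin{theorem}\label{main}
We have
\begin{equation}\label{bounds}
  \frac1{2m}\ \le\ \tau\ \le\ \frac{2\pi(g-1)}{\int_S\sqrt K},
\end{equation}
and:
\begin{enumerate}
\item[(i)] for $t>\tau$, no minimal immersion has data $(\sigma,t\alpha)$;
\item[(ii)] for every $t\in(0,\tau)$, equation \eqref{t-ge} has a strictly stable solution $u_1$ and an
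unstable solution $u_2\le u_1$. They give two minimal immersions with data $(\sigma,t\alpha)$ and with
different areas.
\end{enumerate}
\end{theorem}

In fact $\tau=\tau_0$, and $u_1$ is Uhlenbeck's solution (see the end of \S3.4). This equality and the
ordering of the solutions are due to Huang, Lucia and Tarantello \cite[Theorem A]{HLT21}, whose paper also
contains the upper bound in \eqref{bounds} and a detailed blow-up analysis.

A few more lines give Theorem 1.3 of \cite{HL12}, on sequences of solutions with $t\to0$, in a
quantitative form.

\begin{theorem}\label{asym}
Let $0<t<1/(2m)$, let $u$ solve \eqref{t-ge}, and let $\Lambda$ be the maximum of the principal curvatures
of the corresponding immersion. Then one of the following holds:
\begin{enumerate}
\item[(i)] $u=u_1$, in which case $\Lambda\le 2mt<1$, $e^{2\|u\|_\infty}\le1+4m^2t^2$, and the normal
bundle is an almost Fuchsian manifold;
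\item[(ii)] $u\neq u_1$, in which case $\Lambda\ge 1/(2mt)$, $e^{2\|u\|_\infty}\ge 1/(2m^2t^2)$, and the
minimum of the intrinsic curvature is at most $-1-1/(4m^2t^2)$.
\end{enumerate}
\end{theorem}

Let us compare the methods. The proof in \cite{HL12} starts from Uhlenbeck's theorem, which rests on a
continuation argument and an a priori estimate. It then truncates the nonlinearity so that an
Ambrosetti-Rabinowitz inequality holds, proves the Palais-Smale condition, shows that Uhlenbeck's solution
is a local minimum, and applies the mountain pass theorem \cite{AR73}. The same scheme is used for cubic
differentials in \cite{HLL13}. The unstable solution of \cite{HLT21} also comes from a local minimum and a
mountain pass, as in the work of Ding and Liu \cite{DL95} on prescribed Gaussian curvature.

We need none of these steps. In the variable $v=-2u$ the nonlinearity is strictly convex. A solution for a
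larger parameter therefore yields a strictly stable solution for the parameter $t$. When that solution is
taken as the origin, convexity also implies that the energy has a single maximum on each ray, and we
minimize this maximum over all rays. Rays are represented by unit vectors, so the minimizing sequence is
bounded from the outset. One inequality, \eqref{key}, shows both that its weak limit is nonzero and that
the limit is a minimizer.

The ingredients are classical. Deducing stability from convexity, and translating by the stable solution,
belong to the theory of convex nonlinear eigenvalue problems \cite{KK74, CR75}. Minimizing the maximum
along rays is Nehari's method \cite{Neh60}. That this method needs no Ambrosetti-Rabinowitz inequality is
known from Li, Wang and Zeng \cite{LWZ06} and from Szulkin and Weth \cite{SW10}. From the latter we take
the reduction to the unit sphere and the device that excludes a zero weak limit. The variable $v$ is the
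one used in \cite{HLT21}. Our contribution is to observe that Nehari's method applies to the translated
Gauss equation on the whole interval $(0,\tau)$, and to carry it out without any critical point theory.

\subsection*{Plan of the paper}
Section 2 recalls the geometric setting and the standard analytic facts that we use. Theorem \ref{main} is
proved in \S\S3.1--3.4: non-existence in \S3.1, the first solution in \S3.2, and the second in \S\S3.3--3.4.
Theorem \ref{asym} is proved in \S3.5.

\section{Preliminaries}

\subsection{The normal bundle}
We use the fundamental theorem of surface theory in the following form (see \cite{Uhl83, Tau04}). Let
$\gamma$ be a metric on $S$ with curvature $\kappa$, and let $B$ be a $\gamma$-self-adjoint endomorphism of
$TS$. They are the induced metric and the shape operator of an immersion in a hyperbolic three-manifold if
and only if $B$ satisfies the Codazzi equation and $\kappa=-1+\det B$. In that case one may take the
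inclusion of $S\times\{0\}$ in $S\times(-a,a)$, for small $a>0$, with the hyperbolic metric
\begin{equation}\label{metric}
  dr^2+\gamma(E_r\,\cdot,E_r\,\cdot),\qquad E_r=\cosh(r)\,\mathrm{Id}+\sinh(r)\,B .
\end{equation}

Take $\gamma=e^{2u}g_\sigma|dz|^2$ and $\gamma(B\,\cdot,\cdot)=\mathrm{Re}(t\alpha)$. Then $B$ is traceless,
with eigenvalues $\pm\lambda$, where
\begin{equation}\label{pc}
  \lambda=t\sqrt K\,e^{-2u}.
\end{equation}
The Codazzi equation holds because $\alpha$ is holomorphic. Since $\kappa=-e^{-2u}(\Delta u+1)$, the
remaining condition $\kappa=-1-\lambda^2$ is \eqref{t-ge}. If $\lambda<1$ everywhere, then \eqref{metric}
is a complete metric on $S\times\R$, and this manifold is called \emph{almost Fuchsian}.

\subsection{The Gauss equation}
With $v=-2u$, equation \eqref{t-ge} becomes
\begin{equation}\label{v-ge}
  -\Delta v=f_t(v),\qquad f_t(s):=2\big(e^{-s}-1+t^2Ke^{s}\big).
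\end{equation}
We suppress the dependence of nonlinearities on the point of $S$, and write $f_t'=\partial_sf_t$. At every
point, $f_t$ is \emph{strictly convex} in $s$ and nondecreasing in $t\ge0$. The linearized operator at a
solution $v$ is
\begin{equation}\label{L}
  L_v=-\Delta-f_t'(v)=-\Delta+2e^{-v}(1-\lambda^2),
\end{equation}
and we denote its first eigenvalue by $\mu(v)$.

\subsection{Analytic tools}
Besides Rellich's theorem, elliptic regularity and the existence of a positive first eigenfunction, we use
two textbook facts.
\begin{enumerate}
\item[(A)] \emph{Sub- and supersolutions} (\cite[Chapter V, \S1]{SY94}). Let $f$ be smooth on $S\times\R$. If
$\underline v\le\bar v$ are smooth, $-\Delta\underline v\le f(\underline v)$ and $-\Delta\bar v\ge f(\bar v)$,
then $-\Delta v=f(v)$ has a smooth solution with $\underline v\le v\le\bar v$.
\item[(B)] \emph{Trudinger's inequality} (\cite{Tru67}, \cite[Chapter 2]{Aub98}). For every $p>0$, the
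integral $\int_Se^{p|w|}$ is bounded as $w$ ranges over any bounded subset of $H^1(S)$.
\end{enumerate}

\section{Proof of main theorems}

\subsection{Non-existence result}

\begin{lem}\label{non}
If $v$ solves \eqref{v-ge}, then $v\ge0$ and $t\int_S\sqrt K\le2\pi(g-1)$.
\end{lem}

\begin{proof}
At a minimum point of $v$ we have $f_t(v)=-\Delta v\le0$, hence $e^{-v}\le1$. So $v\ge0$. Integrating
\eqref{v-ge} and using the inequality of arithmetic and geometric means, we get
\[
  4\pi(g-1)=\int_S\big(e^{-v}+t^2Ke^v\big)\ge2t\int_S\sqrt K. \qedhere
\]
\end{proof}

\subsection{The stable solution}

\begin{pro}\label{first}
Let $0<t<T$, and let $\bar v\ge0$ be a smooth function with $-\Delta\bar v\ge f_T(\bar v)$. Then
\eqref{v-ge} has a strictly stable solution $v$ with $0\le v\le\bar v$.
\end{pro}

\begin{proof}
Since $f_t(0)\ge0$ and $f_T\ge f_t$, fact (A) gives a solution with $0\le v\le\bar v$. By convexity,
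\[
  L_v(\bar v-v)\ \ge\ f_T(\bar v)-f_t(v)-f_t'(v)(\bar v-v)\ \ge\ f_T(\bar v)-f_t(\bar v)
  =2(T^2-t^2)Ke^{\bar v}.
\]
Integrating against a first eigenfunction $\varphi>0$ of $L_v$ gives $\mu(v)\int_S(\bar v-v)\varphi>0$. As
$\bar v-v\ge0$, it follows that $\mu(v)>0$.
\end{proof}

The proposition applies to the constant $\bar v=\log2$ with $T=1/(2m)$, because
\begin{equation}\label{const}
  f_T(\log2)=4T^2K-1\le0 .
\end{equation}
The next lemma is not needed to produce two solutions. It identifies their stability.

\begin{lem}\label{order}
Let $v$ be a strictly stable solution of \eqref{v-ge}. Every other solution $\tilde v$ with the same $t$
satisfies $\tilde v\ge v$ and is unstable.
\end{lem}

\begin{proof}
Put $w=\tilde v-v$. By convexity, $L_vw=f_t(\tilde v)-f_t(v)-f_t'(v)w\ge0$. Testing with
$w^-=\max(-w,0)$ gives
\[
  \mu(v)\int_S(w^-)^2\le\int_S\big\{|\nabla w^-|^2-f_t'(v)(w^-)^2\big\}=-\int_Sw^-L_vw\le0,
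\]
so $w\ge0$. By strict convexity, $L_{\tilde v}w=f_t(\tilde v)-f_t(v)-f_t'(\tilde v)w$ is negative wherever
$w>0$. Hence $\int_SwL_{\tilde v}w<0$, and $\mu(\tilde v)<0$.
\end{proof}

\subsection{Variational setting}
In this subsection and the next, we fix $t>0$ and a strictly stable solution $v$ of \eqref{v-ge}. For
$s\ge0$ set
\[
  h(s)=\int_0^1\big\{f_t'(v+\theta s)-f_t'(v)\big\}\,d\theta ,
\]
so that
\begin{align*}
  h(s)s&=f_t(v+s)-f_t(v)-f_t'(v)s\\
       &=2e^{-v}(e^{-s}-1+s)+2t^2Ke^v(e^s-1-s).
\end{align*}
For a function $w\ge0$, the sum $v+w$ solves \eqref{v-ge} if and only if
\begin{equation}\label{w-ge}
  L_vw=h(w)w .
\end{equation}
Since $f_t'$ is strictly increasing and $v\ge0$, the formulas for $h$ show that, at every point of $S$,
\begin{equation}\label{h}
  h(0)=0,\qquad h\ \text{is strictly increasing},\qquad t^2Ks\le h(s)\le Ce^s ,
\end{equation}
with $C$ independent of the point.

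We equip $H^1(S)$ with the bilinear form of $L_v$:
\[
  \langle w,\xi\rangle=\int_S\big\{\nabla w\cdot\nabla\xi-f_t'(v)w\xi\big\},\qquad
  \|w\|^2=\langle w,w\rangle .
\]
Then $\|\cdot\|$ is a norm equivalent to the usual one, because $\|w\|^2\ge\mu(v)\int_Sw^2$ and $f_t'(v)$
is bounded. Define
\[
  \Phi(w)=\frac12\|w\|^2-\Psi(w),\qquad \Psi(w)=\int_SG(w),\qquad G(s)=\int_0^{|s|}h(y)y\,dy .
\]
Note that $0\le G(s)\le Ce^{2|s|}$ and $\Phi(|w|)=\Phi(w)$. Fact (B) has two consequences.

First, by dominated convergence, $\Phi$ is of class $C^1$ on every finite-dimensional subspace of $H^1(S)$,
with
\begin{equation}\label{dPhi}
  \Phi'(w)\xi=\langle w,\xi\rangle-\int_Sh(|w|)\,w\,\xi .
\end{equation}

Second, $\Psi(w_n)\to\Psi(w)$ whenever $w_n\rightharpoonup w$ weakly in $H^1(S)$. Indeed,
$G(w_n)\to G(w)$ in measure by Rellich's theorem, and $G(w_n)$ is bounded in $L^2(S)$ by (B), so the
convergence holds in $L^1(S)$.

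\begin{lem}\label{ray}
For each $w\in H^1(S)\setminus\{0\}$, the function $r\mapsto\Phi(rw)$ attains its maximum on $[0,\infty)$ at a
unique point $r(w)>0$. For each $\xi\in H^1(S)$, we have $r(w+\varepsilon\xi)\to r(w)$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
By \eqref{dPhi},
\[
  \frac{d}{dr}\Phi(rw)=r\,D(r,w),\qquad D(r,w):=\|w\|^2-\int_Sh(r|w|)\,w^2 .
\]
By \eqref{h}, the continuous function $D(\cdot,w)$ is positive at $0$ and strictly decreasing. It tends to
$-\infty$, since $D(r,w)\le\|w\|^2-rt^2\int_SK|w|^3$ and $K>0$ almost everywhere. Its unique zero is the
required point $r(w)$.

If $0<a<r(w)<b$, then $D(a,w)>0>D(b,w)$. These inequalities persist when $w$ is replaced by
$w+\varepsilon\xi$ with $\varepsilon$ small, and then $a<r(w+\varepsilon\xi)<b$.
\end{proof}

\subsection{The second solution}

\begin{pro}\label{second}
Equation \eqref{w-ge} has a smooth solution $w\ge0$ with $w\not\equiv0$.
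\end{pro}

\begin{proof}
For $w\in H^1(S)\setminus\{0\}$ put
\[
  M(w)=\max_{r\ge0}\Phi(rw),\qquad\text{and let}\quad c=\inf_{w\neq0}M(w)\in[0,\infty).
\]
The value $M(w)$ is unchanged when $w$ is replaced by $|w|$ or by a positive multiple of $w$.

\medskip
{\bf Step 1: the infimum is attained.} Choose $w_n\ge0$ with $\|w_n\|=1$ and $M(w_n)\to c$. Along a
subsequence, $w_n\rightharpoonup w$ with $w\ge0$ and $\|w\|\le1$. For every fixed $r\ge0$,
\begin{equation}\label{key}
  \Phi(rw)\ \le\ \frac{r^2}2-\Psi(rw)\ =\ \lim_{n\to\infty}\Phi(rw_n)\ \le\ c .
\end{equation}
If $w$ were zero, this would give $r^2/2\le c$ for all $r$. So $w\ne0$, and \eqref{key} says that $M(w)=c$.
We rescale $w$ so that $r(w)=1$.

\medskip
{\bf Step 2: the minimizer is a solution.} Let $\xi\in H^1(S)$, and put $r_\varepsilon=r(w+\varepsilon\xi)$
for small $\varepsilon$. Then
\[
  \Phi\big(r_\varepsilon(w+\varepsilon\xi)\big)=M(w+\varepsilon\xi)\ \ge\ M(w)\ \ge\ \Phi(r_\varepsilon w).
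\]
By the mean value theorem, there is $\theta_\varepsilon\in(0,1)$ such that
\[
  \varepsilon\,\Phi'\big(r_\varepsilon(w+\theta_\varepsilon\varepsilon\xi)\big)\xi\ \ge\ 0 .
\]
By Lemma \ref{ray}, $r_\varepsilon\to1$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ from each
side, we obtain $\Phi'(w)\xi=0$. Since $w\ge0$, it is a weak solution of \eqref{w-ge}.

By (B), $h(w)w\in L^p(S)$ for all finite $p$. Elliptic regularity gives $w\in W^{2,p}(S)$, and then
$w\in C^\infty(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{non} gives the upper bound in \eqref{bounds}, and Proposition \ref{first} with \eqref{const}
gives the lower bound. Part (i) follows from \S2.1 and the definition of $\tau$.

Let $0<t<\tau$. There is a solution $\bar v$ for some parameter $T>t$, and $\bar v\ge0$ by Lemma
\ref{non}. Proposition \ref{first} gives a strictly stable solution $v$ for the parameter $t$. Proposition
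\ref{second} gives a different solution $v+w\ge v$, which is unstable by Lemma \ref{order}. Set $u_1=-v/2$
and $u_2=-(v+w)/2$. By \S2.1, both define minimal immersions with data $(\sigma,t\alpha)$, and their areas
satisfy $\int_Se^{2u_2}<\int_Se^{2u_1}$.
\end{proof}

{\bf Remark}: {\it For $0<t<\tau$, Lemma \ref{order} shows that $u_1$ is the only stable solution, and in
particular that no solution has first eigenvalue zero. Hence $\tau_0=\tau$, and $u_1$ is Uhlenbeck's solution
$u(t)$.}

\subsection{The asymptotic geometry}

\begin{proof}[Proof of Theorem \ref{asym}]
Let $v=-2u\ge0$, so that $\max v=2\|u\|_\infty$. At a maximum point of $v$ we have
$0\le f_t(v)=2\{e^{-v}(1+\lambda^2)-1\}$. Together with \eqref{pc}, this gives
\begin{equation}\label{two}
  \frac{\Lambda}{mt}\ \le\ e^{2\|u\|_\infty}\ \le\ 1+\Lambda^2 .
\end{equation}

{\bf Case 1:} $u=u_1$. The strictly stable solution is unique by Lemma \ref{order}, so Proposition
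\ref{first} and \eqref{const} give $v\le\log2$. By \eqref{pc}, $\Lambda\le2mt<1$. The rest of (i) follows
from \eqref{two} and \S2.1.

\medskip
{\bf Case 2:} $u\ne u_1$. Then $v$ is unstable by Lemma \ref{order}, so the potential in \eqref{L} is
negative somewhere, that is, $\Lambda>1$. Now \eqref{two} gives $\Lambda/(mt)\le2\Lambda^2$, and therefore
$\Lambda\ge1/(2mt)$. The rest of (ii) follows from \eqref{two} and $\kappa=-1-\lambda^2$.
\end{proof}

\end{document}
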